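\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{One Multiplier, Two Disclosures:\\ A Short Proof for Dynamic Persuasion with Dead Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of \citet{chen2026}.
A principal who wants an experimenting agent to stop neither too early nor too late has a unique optimal policy, with at most one early disclosure (the \emph{accelerator}) and one late disclosure (the \emph{brake}).
The original proof splits the problem at the principal's ideal date, solves the two parts by different methods, and joins the solutions.
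We show that no split is needed.
Up to a change of units, the principal has the payoff of an agent with a fixed belief.
Pricing the participation constraint therefore yields an explicit convex--concave--convex function of the posterior.
One supporting line to this function delivers both disclosures and their uniqueness.
\end{abstract}

\section{Introduction}

An advisor who oversees a risky project has two things to fear.
The researcher may give up while success is still likely, or he may keep working long after the project has become a dead end.
If the advisor cannot pay him but knows what a success would be worth to him, she can manage both risks by choosing what to tell him and when.

\citet{chen2026} solve this problem in an exponential-bandit model.
Their main theorem states that two disclosures suffice.
Before the principal's ideal stopping time $t^*$, an \emph{accelerator} screens out some low-quality projects and encourages the agents who remain.
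After $t^*$, a \emph{brake} certifies some high-quality projects and stops all the others.
The theorem also identifies the binding constraints and shows that the optimal policy is unique.

Their proof has eleven steps.
It fixes three milestone variables at $t^*$ and separates the problem into two parts.
The early part is solved by an Arrow--Pratt contraction of stopping-time lotteries, and the late part by a reduction to constrained static persuasion.
Further perturbations join the two solutions, and uniqueness requires its own case analysis.

We prove the whole theorem from one observation: the principal ranks lotteries over stopping times exactly as the agent would if he held a particular belief $\mu^*$.
A weighted sum of the two parties' payoffs is thus the payoff of an agent with a \emph{compromise belief}, and the best stopping date for each posterior can be written down at once.
We replace the continuation constraints by the participation constraint that they imply and attach a multiplier to it.
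The resulting Lagrangian is convex below $\mu^*$, and concave and then convex above $\mu^*$.
For a pessimistic prior, its supporting line can touch it only at $0$, at one belief in $(\mu^*,1)$, and at $1$.
These three beliefs give the three stopping dates in the theorem.
Their probabilities are the barycentric coordinates of a point in a triangle, which gives uniqueness, and the discarded constraints are verified in two lines.

The argument uses no decomposition, contraction, or perturbation of policies, and it relies on no result from the persuasion literature.
Its only substantial calculation is one second derivative.

\subsection{Related Literature}

The model and the theorem are due to \citet{chen2026}, whose proof is the only earlier one we know.
Two of our ingredients have counterparts there.
Their Step~7 finds the concave--convex shape of a Lagrangian for the subproblem after $t^*$.
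Their Step~11 places a multiplier on the participation constraint once the form of the policy is known.
We introduce that multiplier at the start and use the compromise belief to cover the dates before $t^*$ with the same Lagrangian.

Representing a policy by its stopping-time distributions, and delaying disclosure until participation binds, goes back to \citet{ely2020}.
\citet{liu2025} reduces dynamic obedience to an ex ante constraint in stationary environments, and singles out the constraint at the agent's voluntary quitting date when beliefs drift downward.
Our relaxation follows these papers.
The idea that a payoff bias in an exponential bandit \citep{keller2005} can be traded against a difference in beliefs is familiar from \citet{guo2016}.

The supporting-line method is also borrowed.
It originates in the concavification of \citet{kamenica2011}, which \citet{letreust2019} and \citet{doval2024} extend to Lagrangians.
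\citet{dworczak2024} obtain the supporting prices as a supergradient of the value function, as we do.
Closest in method are \citet{koh2024}, who optimize over joint distributions of stopping beliefs and dates, with a measure of multipliers on the continuation constraints.
Our inequality \eqref{eq.support} is the analogue of their first-order condition when only one constraint is priced.

\bigskip
Section~\ref{sec.model} sets out the model.
Section~\ref{sec.main} states the theorem and the two lemmas behind it, and Section~\ref{sec.con} concludes.
Complete proofs are in Appendix~\ref{app.proofs}.

\section{Model}
\label{sec.model}

\subsection{The Persuasion Problem}

The environment is that of \citet{chen2026}.
An agent (he) works on a risky project in continuous time until he switches, irreversibly, to a safe alternative.
The alternative is worth $z>0$ to him and $Z>0$ to a principal (she).
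Both believe that the project is feasible with probability $p_0\in(0,1)$, in which case work produces a public breakthrough at rate $\lambda>0$.
A breakthrough pays $Y$ to the principal and $y_\theta$ to the agent, where $y_H>y_L$.
The quality $\theta\in\{H,L\}$ is independent of feasibility and is known only to the principal.
The agent's prior on $H$ is $\mu_0\in(0,1)$, and both parties discount at rate $r>0$.

Let $\gamma(t)=(1-p_0+p_0e^{-\lambda t})e^{-rt}$ and $y(\mu)=\mu y_H+(1-\mu)y_L$.
If work ends at date $t$ absent a breakthrough, the net payoff of an agent with belief $\mu$ and the payoff of the principal are
\begin{align*}
 v(\mu,t)&=\frac{p_0\lambda\,y(\mu)}{\lambda+r}\bigl(1-e^{-(\lambda+r)t}\bigr)+\gamma(t)z-z,\\
 w(t)&=\frac{p_0\lambda\,Y}{\lambda+r}\bigl(1-e^{-(\lambda+r)t}\bigr)+\gamma(t)Z.
\end{align*}
Both extend continuously to $t=\infty$, and $v$ is affine in $\mu$.
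We write $v_H=v(1,\cdot)$ and $v_L=v(0,\cdot)$.
Viewed from date $t$, the agent's net gain from working until $s\geq t$ in state $\theta$ is $[v_\theta(s)-v_\theta(t)]/\gamma(t)$.\footnote{Chen and Liu denote this gain by $\bar v_\theta(t,s)$. It is $v_\theta(s-t)$ with $p_0$ replaced by $p_t=p_0e^{-\lambda t}/(1-p_0+p_0e^{-\lambda t})$. The formula in the text follows from $\gamma(t)p_t=p_0e^{-(\lambda+r)t}$ and $\gamma(t)(1-p_t)=(1-p_0)e^{-rt}$.}

The principal commits to a \emph{policy} $\langle F_H,F_L\rangle$, where $F_\theta$ is the distribution of the recommended stopping date $T$ in state $\theta$.
Let $\nu=\Pr(\theta=H\mid T)$ be the agent's belief when he is told to stop.
Then $\E\nu=\mu_0$, and the law of $(\nu,T)$ determines the policy through
\[
 \mu_0F_H(t)=\E\bigl[\nu\,\ind_{\{T\leq t\}}\bigr],
 \qquad
 (1-\mu_0)F_L(t)=\E\bigl[(1-\nu)\ind_{\{T\leq t\}}\bigr].
\]
A policy is \emph{implementable} if it satisfies the continuation and stopping constraints:
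\begin{align}
 \E\bigl[\bigl(v(\nu,T)-v(\nu,t)\bigr)\ind_{\{T>t\}}\bigr]&\geq0\quad\text{for all }t\geq0,\tag{C}\label{eq.C}\\
 v(\nu,T)-\sup_{s\geq T}v(\nu,s)&\geq0\quad\text{almost surely}.\tag{S}\label{eq.S}
\end{align}
These are Chen and Liu's two families of constraints, multiplied by positive factors.
The outcome of any disclosure scheme satisfies them, because the agent is free to stop at $\min\{T,t\}$ or to work beyond $T$.
A policy is \emph{optimal} if it maximizes $\E w(T)$ among implementable policies.

\subsection{Benchmark: Static Persuasion}

Consider an agent who holds belief $\mu$ and expects no further news.
Differentiation gives
\[
 \partial_tv(\mu,t)=(1-p_0)rz\,e^{-(\lambda+r)t}\bigl(k(\mu)-e^{\lambda t}\bigr),
 \qquad
 k(\mu)\equiv\frac{p_0}{1-p_0}\,\frac{\lambda y(\mu)-(\lambda+r)z}{rz},
\]
where $k$ is affine and strictly increasing.
Hence $v(\mu,\cdot)$ is \emph{single-peaked}: it strictly increases up to
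\[
 \tau(\mu)=\lambda^{-1}\ln\max\{k(\mu),1\}
\]
and strictly decreases afterward.
In particular, \eqref{eq.S} says that $T\geq\tau(\nu)$.
Let $V(\mu)=v(\mu,\tau(\mu))$ be the agent's value without information.

A \emph{static} signal is sent at date $0$, and the agent then stops at his preferred date.
Since the level sets of $\tau$ are intervals, the induced policy has $T=\tau(\nu)$, and it is therefore implementable.

Define the alignment belief $\mu^*$ by $y(\mu^*)/z=Y/Z$.
Comparing the formulas for $v$ and $w$ gives the identity on which our proof rests:
\begin{equation}
\label{eq.identity}
 w(t)=Z+\frac{Z}{z}\,v(\mu^*,t)\qquad\text{for all }t.
\end{equation}
The principal thus maximizes $\E v(\mu^*,T)$, and her ideal date is $t^*=\tau(\mu^*)$.
We maintain Chen and Liu's assumption that the conflict of interest runs in both directions.

\begin{assumption}
\label{asmp}
$\tau(0)<t^*<\tau(1)$.
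\end{assumption}

It follows that $\mu^*\in(0,1)$ and $k(\mu^*)>1$.

\section{Optimal Dynamic Persuasion}
\label{sec.main}

\subsection{The Optimal Policy}

\begin{theorem}[\citealp{chen2026}, Theorem 1]
\label{thm}
Under Assumption~\ref{asmp}, there is exactly one optimal policy $\langle F_H^*,F_L^*\rangle$, and it discloses information at most twice.
\begin{enumerate}
\item[(i)] If $\mu_0\geq\mu^*$, it is induced by the optimal static signal.
For a threshold $\mu_H\in(\mu^*,1]$ that does not depend on $\mu_0$, this signal is uninformative when $\mu_0\leq\mu_H$, and it has posteriors $\mu_H$ and $1$ otherwise.
\item[(ii)] If $\mu_0<\mu^*$, there are probabilities $x_a,x_b\in[0,1]$ and dates $\tau(\mu_0)<t_b<t^*<t_a<\tau(1)$ such that
\begin{equation}
\label{eq.policy}
 F_H^*(t)=\begin{cases}0&t<t_a,\\ x_a&t_a\leq t<\tau(1),\\ 1&\tau(1)\leq t,\end{cases}
 \qquad
 F_L^*(t)=\begin{cases}0&t<t_b,\\ x_b&t_b\leq t<t_a,\\ 1&t_a\leq t.\end{cases}
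\end{equation}
Both the participation constraint and the stopping constraint at $t_a$ bind:
\begin{gather}
 \mu_0\bigl[x_av_H(t_a)+(1-x_a)v_H(\tau(1))\bigr]
 +(1-\mu_0)\bigl[x_bv_L(t_b)+(1-x_b)v_L(t_a)\bigr]=V(\mu_0),\label{eq.participation}\\
 x_a=-\frac{1-\mu_0}{\mu_0}\,\frac{v_L'(t_a)}{v_H'(t_a)}\,(1-x_b).\label{eq.brake}
\end{gather}
\end{enumerate}
\end{theorem}

The disclosure at $t_b$ is the accelerator, and the one at $t_a$ is the brake.
An agent who is still working after $t_a$ knows that quality is high, so the recommendation at $\tau(1)$ tells him nothing.
If $x_b=1$, then $x_a=0$ and the date $t_a$ is unused.

\subsection{Relaxing the Non-Monotonic Problem}

We keep only one consequence of the continuation constraints.

\begin{lemma}
\label{lem.relax}
Every implementable policy satisfies $\E v(\nu,T)\geq V(\mu_0)$.
\end{lemma}

Let $K=\{(\mu,t)\in[0,1]\times[0,\infty]:t\geq\tau(\mu)\}$ be the set of beliefs and dates at which the agent is willing to stop.
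By Lemma~\ref{lem.relax}, every implementable policy is feasible in the \emph{relaxed problem}
\begin{equation}
\tag{R}\label{eq.R}
 \max\ \E v(\mu^*,T)\qquad\text{subject to}\qquad\E\nu=\mu_0,\quad\E v(\nu,T)\geq V(\mu_0),
\end{equation}
where the maximum is over all laws of $(\nu,T)$ on $K$.
If \eqref{eq.R} has a unique solution, and an implementable policy generates it, then that policy is the unique optimum.

\subsection{The Accelerator and the Brake: Persuasion as Compromise}

Give the agent's payoff a weight $\kappa\geq0$.
Because $v$ is affine in the belief,
\begin{equation}
\label{eq.compromise}
 v(\mu^*,t)+\kappa v(\mu,t)=(1+\kappa)\,v(\hat\mu,t),
 \qquad\text{where }\hat\mu\equiv\frac{\mu^*+\kappa\mu}{1+\kappa}.
\end{equation}
We call $\hat\mu$ the compromise belief, and we define the Lagrangian value of the posterior $\mu$ by
\[
 U_\kappa(\mu)=\max_{t\geq\tau(\mu)}\bigl\{v(\mu^*,t)+\kappa v(\mu,t)\bigr\}.
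\]

\begin{lemma}
\label{lem.shape}
For every $\kappa\geq0$, the function $U_\kappa$ is continuously differentiable on $[0,1]$, and:
\begin{enumerate}
\item[(i)] On $[0,\mu^*]$, the unique maximizing date is $\tau(\hat\mu)$, and $U_\kappa$ is convex.
If $\kappa>0$, it is not affine on this interval.
\item[(ii)] On $[\mu^*,1]$, the unique maximizing date is $\tau(\mu)$.
There is $c\in[\mu^*,1]$ such that $U_\kappa''<0$ on $(\mu^*,c)$ and $U_\kappa''>0$ on $(c,1)$.
If $\kappa=0$, then $c>\mu^*$.
\end{enumerate}
\end{lemma}

Part (i) explains the accelerator.
Below $\mu^*$, the compromise date is no earlier than the agent's own, so the stopping constraint costs nothing.
The two parties then behave like a single decision maker, who benefits from information.
When $\kappa>0$, the only stopping belief used in this region is therefore $0$, and it comes with the single date $t_b=\tau(\mu^*/(1+\kappa))$.

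Part (ii) explains the brake.
Above $\mu^*$, the agent refuses to stop at the compromise date, so the stopping constraint binds.
A line lying above a concave--convex function touches it at no more than one interior belief $\mu_a$, and possibly also at $1$.
These beliefs give the dates $t_a=\tau(\mu_a)$ and $\tau(1)$.

\section{Conclusion}
\label{sec.con}

The accelerator and the brake correspond to contact points of a single supporting line.
The one-shot accelerator follows from identity \eqref{eq.identity} and the convexity of the agent's value.
The one-shot brake follows from the fact that one second derivative changes sign at most once.
Identity \eqref{eq.identity} requires the common discount rate assumed in Theorem~\ref{thm}.
Our argument therefore does not address Chen and Liu's separate result on heterogeneous discounting, under which gradual disclosure can be optimal.

\appendix
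\part*{Appendix}
\section{Proofs}
\label{app.proofs}

Beyond elementary calculus and convexity, we use two textbook facts.
The probability measures on a compact metric space form a weakly compact set.
A concave function $G:\mathbb R^2\to[-\infty,\infty)$ that is finite near a point $\xi_0$ has a supergradient there, that is, a vector $g$ with $G(\xi)\leq G(\xi_0)+g\cdot(\xi-\xi_0)$ for all $\xi$ \citep[Theorem 23.4]{rockafellar1970}.

\subsection{Proof of Lemma \ref{lem.relax}}

Let $t_0=\tau(\mu_0)$.
On the event $\{T\leq t_0\}$, constraint \eqref{eq.S} gives $\tau(\nu)\leq T\leq t_0$, so $v(\nu,T)\geq v(\nu,t_0)$ by single-peakedness.
On the event $\{T>t_0\}$, the same inequality holds in expectation by \eqref{eq.C}.
Hence $\E v(\nu,T)\geq\E v(\nu,t_0)=v(\mu_0,t_0)=V(\mu_0)$.
\qed

\subsection{Proof of Lemma \ref{lem.shape}}

As a maximum of affine functions, $V$ is convex, and $v_H(\tau(\mu))-v_L(\tau(\mu))$ is a subgradient at $\mu$.
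This subgradient is continuous in $\mu$, so $V$ is continuously differentiable, with
\[
 V'(\mu)=v_H(\tau(\mu))-v_L(\tau(\mu))=\frac{p_0\lambda(y_H-y_L)}{\lambda+r}\bigl(1-e^{-(\lambda+r)\tau(\mu)}\bigr).
\]
Wherever $k(\mu)>1$, and in particular near $\mu^*$ and above it, we have $e^{\lambda\tau(\mu)}=k(\mu)$.
At such beliefs,
\begin{equation}
\label{eq.V}
 V''(\mu)=A\,k(\mu)^{-n}>0,\qquad\text{where } n=2+r/\lambda\text{ and $A>0$ is a constant.}
\end{equation}
By \eqref{eq.compromise} and single-peakedness, the unique maximizing date is $\max\{\tau(\mu),\tau(\hat\mu)\}$.

(i) If $\mu\leq\mu^*$, then $\hat\mu\geq\mu$ and the date is $\tau(\hat\mu)$.
Thus $U_\kappa(\mu)=(1+\kappa)V(\hat\mu)$, which is convex in $\mu$.
Its derivative is $\kappa V'(\hat\mu)$, which strictly increases near $\mu^*$ if $\kappa>0$.

(ii) If $\mu\geq\mu^*$, then $\hat\mu\leq\mu$ and the date is $\tau(\mu)$.
The affine function $v(\cdot,\tau(\mu))$ is the tangent to $V$ at $\mu$, so $U_\kappa(\mu)=(1+\kappa)V(\mu)-(\mu-\mu^*)V'(\mu)$ and
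\[
 U_\kappa'(\mu)=\kappa V'(\mu)-(\mu-\mu^*)V''(\mu).
\]
At $\mu^*$ this agrees with the derivative in (i), so $U_\kappa$ is continuously differentiable.
Differentiating again, and using \eqref{eq.V} together with $(\mu-\mu^*)k'=k(\mu)-k(\mu^*)$, we obtain
\[
 U_\kappa''(\mu)=V''(\mu)\left[\kappa-1+n\left(1-\frac{k(\mu^*)}{k(\mu)}\right)\right].
\]
The bracket equals $\kappa-1$ at $\mu^*$ and strictly increases in $\mu$, which proves (ii).
\qed

\subsection{Proof of Theorem \ref{thm}}

Steps 1--4 treat $\mu_0<\mu^*$, and Step 5 treats $\mu_0\geq\mu^*$.

\subsubsection*{Step 1: The supporting line}

Let $G(m,u)$ be the value of \eqref{eq.R} when its constraints are replaced by $\E\nu=m$ and $\E v(\nu,T)\geq u$, with $G=-\infty$ if no law is feasible.
Since $K$ is compact and $v$ is continuous, the value is attained whenever some law is feasible.
Mixing laws shows that $G$ is concave.
Full disclosure at date $0$ with prior $m$ gives the agent $mV(1)+(1-m)V(0)$.
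At $m=\mu_0$ this exceeds $V(\mu_0)$, because $V$ is convex and not affine.
Hence $G$ is finite near $(\mu_0,V(\mu_0))$.
Let $G_0$ be its value and $(\beta,-\kappa)$ a supergradient at that point.
For every $(\mu,t)\in K$, the point mass at $(\mu,t)$ shows that
\begin{equation}
\label{eq.support}
 v(\mu^*,t)\leq G\bigl(\mu,v(\mu,t)\bigr)\leq G_0+\beta(\mu-\mu_0)+\kappa\bigl(V(\mu_0)-v(\mu,t)\bigr).
\end{equation}

Since $t^*>\tau(\mu_0)$, we have $v(\mu_0,t^*)<V(\mu_0)$.
Stopping at $t^*$ with probability one is thus infeasible in \eqref{eq.R}, and so $G_0<v(\mu^*,t^*)$.
Evaluating \eqref{eq.support} at $(\mu_0,t^*)$ now gives $\kappa>0$.

By \eqref{eq.support}, the line $\ell(\mu)=G_0+\kappa V(\mu_0)+\beta(\mu-\mu_0)$ satisfies $\ell\geq U_\kappa$.
For any solution of \eqref{eq.R},
\[
 \ell(\mu_0)=G_0+\kappa V(\mu_0)\leq\E\bigl[v(\mu^*,T)+\kappa v(\nu,T)\bigr]\leq\E U_\kappa(\nu)\leq\E\ell(\nu)=\ell(\mu_0).
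\]
All three inequalities are therefore equalities.
The first gives $\E v(\nu,T)=V(\mu_0)$.
The second and third imply that, almost surely, $T$ is the maximizing date of Lemma~\ref{lem.shape} at $\nu$, and $\nu$ is a zero of $d\equiv\ell-U_\kappa\geq0$.

\subsubsection*{Step 2: The contact points}

A zero of $d$ in $(0,\mu^*]$ would be an interior minimum of $d$ on $[0,1]$, so $d'$ would vanish there.
Since $d$ is concave on $[0,\mu^*]$, this would force $d\leq0$, and hence $d=0$, on that whole interval.
Lemma~\ref{lem.shape}(i) rules this out.
Next, $d$ is nonnegative and strictly convex on $[\mu^*,c]$, so it has at most one zero there.
It is nonnegative and strictly concave on $[c,1]$, so it has no zero in $(c,1)$.

The zeros of $d$ thus lie in $\{0,\mu_a,1\}$ for some $\mu_a\in(\mu^*,1)$, which we choose arbitrarily if there is no interior zero.
By Step~1, every solution of \eqref{eq.R} is concentrated on the same three points
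\[
 (0,t_b),\quad(\mu_a,t_a),\quad(1,\tau(1)),
 \qquad\text{where }t_b=\tau\Bigl(\frac{\mu^*}{1+\kappa}\Bigr)<t^*<t_a=\tau(\mu_a)<\tau(1).
\]

\subsubsection*{Step 3: Uniqueness}

Let $q_0,q_a,q_1$ be the probabilities of these points.
Both constraints of \eqref{eq.R} hold with equality, so
\[
 \bigl(\mu_0,V(\mu_0)\bigr)=q_0\bigl(0,v_L(t_b)\bigr)+q_a\bigl(\mu_a,V(\mu_a)\bigr)+q_1\bigl(1,V(1)\bigr).
\]
If the three points on the right lay on a line, that line would meet the graph of the convex function $V$ at $\mu_0<\mu_a<1$.
Then $V$ would be affine on $[\mu_0,1]$, contrary to \eqref{eq.V}.
The points therefore form a triangle, and the weights are unique.
Thus \eqref{eq.R} has exactly one solution.

\subsubsection*{Step 4: Implementation}

Set $x_a=q_a\mu_a/\mu_0$ and $x_b=q_0/(1-\mu_0)$.
Since $\mu_0=q_a\mu_a+q_1$ and $1-\mu_0=q_0+q_a(1-\mu_a)$, both numbers lie in $[0,1]$, and by Bayes' rule the policy \eqref{eq.policy} generates the solution of \eqref{eq.R}.
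It satisfies \eqref{eq.S} because the three points of Step~2 lie in $K$.
For $t<t_b$, the left side of \eqref{eq.C} equals $V(\mu_0)-v(\mu_0,t)\geq0$.
For $t\geq t_b$, we have $T=\tau(\nu)$ on $\{T>t\}$, so the integrand in \eqref{eq.C} is nonnegative.
The policy is thus implementable, and by Lemma~\ref{lem.relax} and Step~3 it is the unique optimum.

Equation \eqref{eq.participation} is the equality $\E v(\nu,T)=V(\mu_0)$ from Step~1.
Because $t_a=\tau(\mu_a)>0$, we have $\mu_av_H'(t_a)+(1-\mu_a)v_L'(t_a)=0$.
Multiplying by $q_a$ gives
\[
 \mu_0x_av_H'(t_a)+(1-\mu_0)(1-x_b)v_L'(t_a)=0,
\]
which is \eqref{eq.brake} since $v_H'(t_a)>0$.

Finally, suppose that $t_b\leq t_0\equiv\tau(\mu_0)$.
Then $v(\nu,T)\geq v(\nu,t_0)$ when $\nu=0$, because $\tau(0)\leq t_b\leq t_0$.
The inequality is strict when $\nu>0$, because there $T=\tau(\nu)>t_0$, and this event has positive probability.
Taking expectations gives $\E v(\nu,T)>V(\mu_0)$, a contradiction.
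Hence $t_b>\tau(\mu_0)$, and part (ii) is proved.

\subsubsection*{Step 5: The optimistic prior}

If $\mu_0=\mu^*$, silence induces $T=t^*$, the unique maximizer of $w$.
Suppose $\mu_0>\mu^*$, and apply Lemma~\ref{lem.shape} with $\kappa=0$.
The function $U_0$ is differentiable, constant on $[0,\mu^*]$, strictly concave on $[\mu^*,c]$, and strictly convex on $[c,1]$.
Let $\ell_a$ be its tangent at $a\in[\mu^*,c]$.
The height $\ell_a(1)$ is continuous in $a$, with derivative $(1-a)U_0''(a)<0$ on $(\mu^*,c)$, and
\[
 \ell_{\mu^*}(1)=v(\mu^*,t^*)>U_0(1)\geq\ell_c(1).
\]
Hence exactly one $\mu_H\in(\mu^*,c]$ satisfies $\ell_{\mu_H}(1)=U_0(1)$.

Take $a=\min\{\mu_0,\mu_H\}$.
Concavity gives $\ell_a>U_0$ on $[0,c]\setminus\{a\}$.
Since $\ell_a\geq U_0$ at both $c$ and $1$, strict convexity gives $\ell_a>U_0$ on $(c,1)$.
Every implementable policy therefore satisfies
\[
 \E v(\mu^*,T)\leq\E U_0(\nu)\leq\ell_a(\mu_0),
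\]
and equality throughout requires $\nu\in\{a,1\}$ and $T=\tau(\nu)$ almost surely.
Exactly one such law has $\E\nu=\mu_0$, namely the one induced by the static signal in part (i).
It attains the bound, because it puts mass on $1$ only when $a=\mu_H$.
It is thus the unique optimal policy.
Since every static signal induces an implementable policy, this signal is also the optimal static one, which proves part (i).
\qed

\end{document}
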